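\documentclass[11pt,reqno]{amsart}

\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the Brezis--Nirenberg energy asymptotics]{A short proof of the energy asymptotics in the three-dimensional Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(a)$ be the infimum of the Brezis--Nirenberg quotient with potential $a$ on a bounded open set in $\R^3$, and let $S$ be the Sobolev constant. For critical $a$, Frank, K\"onig and Kova\v r\'{\i}k found the limit of $\eps^{-2}(S(a+\eps V)-S)$ as $\eps\to0+$. We give a short proof of their theorem. We first show that $S(a)=S$ forces the regular part of the Green's function of $-\Delta+a$ to satisfy $H_a(x,y)\geq c|x-y|$ everywhere. The asymptotics then follow from Fatou's lemma in the dual variational problem. The proof needs only continuity of $a$. It also shows that $a$ is automatically negative on the zero set of the Robin function, which answers a question of Brezis.
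\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Setting of the problem}

Let $\Omega\subset\R^3$ be open and bounded. For a real function $b\in L^\infty(\Omega)$ put
$$
S(b):=\inf_{0\not\equiv u\in H^1_0(\Omega)}\frac{\int_\Omega(|\nabla u|^2+bu^2)\,dx}{(\int_\Omega u^6\,dx)^{1/3}}\,.
$$
On $\R^3$ and with $b=0$ the corresponding infimum is the Sobolev constant $S=3(\pi/2)^{4/3}$. It is attained \cite{Au,Ta} by the functions
\begin{equation}\label{eq:U}
U_{x,\lambda}(y):=\frac{\lambda^{1/2}}{(1+\lambda^2|y-x|^2)^{1/2}}\,,\qquad x\in\R^3,\ \lambda>0\,,
\end{equation}
which satisfy $-\Delta U_{x,\lambda}=3U_{x,\lambda}^5$ and $\int_{\R^3}U_{x,\lambda}^6\,dy=(S/3)^{3/2}=\pi^2/4$.

One always has $S(b)\leq S$, and Brezis and Nirenberg \cite{BrNi} discovered that in three dimensions equality persists for small negative $b$. Following Hebey and Vaugon \cite{HeVa}, a continuous function $a$ with $S(a)=S$ is called \emph{critical} if it is the only continuous function $\tilde a\leq a$ with $S(\tilde a)=S$.

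When $S(b)>0$, the Dirichlet operator $-\Delta+b$ is coercive. We normalize its Green's function by $(-\Delta+b)G_b(\cdot,y)=4\pi\delta_y$, and we write
$$
H_b(x,y):=\frac1{|x-y|}-G_b(x,y)\,,\qquad \phi_b(x):=H_b(x,x)
$$
for the regular part, which is continuous on $\Omega\times\Omega$, and for the Robin function. By results of Brezis \cite{Br} and Druet \cite{Dr} (see also \cite{Es}), a critical function $a$ has $\min_\Omega\phi_a=0$. We are concerned with the rate at which the infimum drops below $S$ when such an $a$ is perturbed.

\subsection{Main results}

The following hypotheses are in force in the whole paper.

\begin{assumption}\label{ass}
$\Omega\subset\R^3$ is a bounded open set of class $C^2$, $V\in L^\infty(\Omega)$, and $a\in C(\overline\Omega)$ satisfies $S(a)=S$.
\end{assumption}

As in \cite{FKK}, let
$$
Q_V(x):=\int_\Omega V(y)\,G_a(x,y)^2\,dy
$$
and
$$
\mathcal N_a:=\{x\in\Omega:\ \phi_a(x)=0\}\,,\qquad \mathcal N_a(V):=\{x\in\mathcal N_a:\ Q_V(x)<0\}\,.
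$$
Our purpose is to give a short proof of the next theorem.

\begin{thm}\label{thm:main}
If $\mathcal N_a(V)$ is non-empty, then $S(a+\eps V)<S$ for every $\eps>0$, and
\begin{equation}\label{eq:main}
\lim_{\eps\to0+}\frac{S(a+\eps V)-S}{\eps^2}=-\Big(\frac3S\Big)^{\frac12}\frac1{8\pi^2}\sup_{x\in\mathcal N_a(V)}\frac{Q_V(x)^2}{|a(x)|}\,.
\end{equation}
\end{thm}

This is the main result of Frank, K\"onig and Kova\v r\'{\i}k \cite[Thm.~1.3]{FKK}. They assume in addition that $a$ is critical, that $a\in C^1(\Omega)$ and that $a<0$ on $\mathcal N_a$. Their complementary result \cite[Thm.~1.4]{FKK} takes only a few more lines.

\begin{thm}\label{thm:main2}
If $\mathcal N_a(V)$ is empty, then $S(a+\eps V)-S=o(\eps^2)$ as $\eps\to0+$. If $Q_V>0$ on $\mathcal N_a$, then this difference vanishes for small $\eps>0$.
\end{thm}

The case $\mathcal N_a=\emptyset$ is allowed here. Taking $V=-1$ we therefore recover Druet's theorem that $\phi_a$ has a zero whenever $a$ is critical.

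Both theorems rest on the following pointwise bound, which to our knowledge is new.

\begin{thm}\label{thm:green}
There is a universal constant $c_0>0$ such that
\begin{equation}\label{eq:green}
H_a(x,y)\geq c_0\,\frac{|x-y|}{(\diam\Omega)^2}\qquad\text{for all}\ x,y\in\Omega\,.
\end{equation}
In particular, $\phi_a\geq0$. Moreover, $a\leq-2c_0(\diam\Omega)^{-2}$ on $\mathcal N_a$.
\end{thm}

The weak inequality $a\leq0$ on $\mathcal N_a$ is \cite[Cor.~2.2]{FKK}. Whether it must be strict was asked by Brezis; the question is recorded in the introduction of \cite{FKK2}.

\subsection{Method of proof and earlier work}

In \cite{FKK} an almost minimizer is written as a projected bubble plus an orthogonal remainder. This uses Druet's theorem that $S(a)$ is not attained, together with a decomposition due to Bahri and Coron. The quotient is then expanded three times with increasing precision, and each time the remainder is controlled by a coercivity inequality of Rey \cite{Re} and Esposito \cite{Es}. Refined decompositions of this kind also underlie the later work on non-minimizing solutions \cite{FKK2} and on fractional and Choquard analogues \cite{DK,Ga}.

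We use none of these tools and work with the dual problem instead. Up to a positive factor, $S(b)-S$ is the infimum, over $f\geq0$ in a ball of $L^{6/5}(\Omega)$, of
$$
\mathcal D(f)+\iint H_b(x,y)f(x)f(y)\,dx\,dy\,,
$$
where $\mathcal D\geq0$ is the deficit in the Hardy--Littlewood--Sobolev inequality on $\R^3$. The domain and the potential now enter only through the kernel $H_b$. For $b=a+\eps V$, Theorem \ref{thm:green} shows that this kernel can be negative only where $|x-y|=\mathcal O(\eps)$. This identifies $\eps$ as the length scale, and on that scale it provides the minorant needed for Fatou's lemma. As a result we only need to know that the rescaled almost minimizers converge, with no rate and no correction term. Apart from the sharp Sobolev inequality and textbook facts, the one result we quote is Lions' theorem on minimizing sequences for that inequality, which is also an ingredient of \cite{FKK}.

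Several of the ideas involved are borrowed. The duality between the Sobolev and Hardy--Littlewood--Sobolev inequalities is classical; see \cite{Li}. Dual formulations were used for existence questions by Ambrosetti and Struwe \cite{AmSt} in the Brezis--Nirenberg problem and by Han and Zhu \cite{HaZh} in the Yamabe problem. Benguria, Frank and Loss \cite{BFL} derived a sharp Sobolev inequality with a potential from a pointwise bound on a Green's function, and Theorem \ref{thm:green} is a converse to that kind of implication. Our proof of it starts by multiplying a solution by a conformal family of functions, as does Druet's non-attainment argument \cite{Dr}. Finally, Lemma \ref{lem:local} is a symmetric variant of an expansion in the proof of \cite[Lem.~2.5]{FKK}. The paper \cite{FKK} also contains a fine $H^1$ description of almost minimizers. That is a separate theorem, which we neither use nor reprove.

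\subsection{Notation}

We write $\|\cdot\|_p$ for the $L^p$ norm, and $G_b^x:=G_b(x,\cdot)$. For a kernel $K$ we abbreviate
$$
K[f]:=\iint K(x,y)f(x)f(y)\,dx\,dy\,,
$$
the integral being taken over the set where $f(x)f(y)\neq0$. The letters $c$ and $C$ stand for positive constants that do not depend on $\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Bounds on the Green's function}

In this section we describe $H_a$ near the diagonal, compare it with $H_{a+\eps V}$, and prove Theorem \ref{thm:green}.

\subsection{Auxiliary facts}

We begin with some standard properties. Let $b\in L^\infty(\Omega)$ with $S(b)>0$. The operator $R_b:=(-\Delta+b)^{-1}$ maps $L^{6/5}(\Omega)$ to $L^6(\Omega)$ with norm $S(b)^{-1}$, and its kernel $G_b/(4\pi)$ is symmetric and non-negative. The function $G_b^x$ is $C^1$ on $\overline\Omega\setminus\{x\}$ and vanishes on $\partial\Omega$. For $b=0$, the function $H_0$ is smooth on $\Omega\times\Omega$, and $H_0(x,\cdot)$ is harmonic with boundary values $|x-\cdot|^{-1}$. Thus $0\leq H_0(x,\cdot)\leq\dist(x,\partial\Omega)^{-1}$.

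If also $S(b')>0$, the resolvent identity can be written in the two forms
\begin{align}
G_{b'}^x&=G_b^x-R_{b'}\big((b'-b)G_b^x\big)\,,\label{eq:res1}\\
H_{b'}(x,y)&=H_b(x,y)+\frac1{4\pi}\int_\Omega(b'-b)\,G_b^x\,G_{b'}^y\,dz\,.\label{eq:res2}
\end{align}
The map $x\mapsto G_0^x$ from $\Omega$ to $L^2(\Omega)$ is continuous, and it is bounded since $0\leq G_0^x\leq|x-\cdot|^{-1}$. By \eqref{eq:res1} the same is true of $x\mapsto G_b^x$. Hence, by \eqref{eq:res2}, $H_b-H_0$ is bounded and continuous on $\Omega\times\Omega$.

\begin{lem}\label{lem:pert}
There is a bounded continuous function $q$ on $\Omega\times\Omega$ with $q(x,x)=Q_V(x)$ such that, as $\eps\to0$,
$$
H_{a+\eps V}=H_a+\frac\eps{4\pi}\,q+\mathcal O(\eps^2)\qquad\text{uniformly on}\ \Omega\times\Omega\,.
$$
\end{lem}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{eq:lip}
|S(a+\eps V)-S|\leq|\eps|\,\|V\|_{3/2}\,.
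\end{equation}
So $R_{a+\eps V}$ is uniformly bounded for small $\eps$, and \eqref{eq:res1} yields $\|G_{a+\eps V}^y-G_a^y\|_2=\mathcal O(\eps)$ uniformly in $y$. Now \eqref{eq:res2} gives the claim with $q(x,y):=\int_\Omega VG_a^xG_a^y\,dz$.
\end{proof}

\begin{lem}\label{lem:bdry}
If $x_0\in\partial\Omega$, then $H_a(x,y)\to+\infty$ as $x,y\to x_0$.
\end{lem}

\begin{proof}
Since $H_a-H_0$ is bounded, it suffices to treat $H_0$. For $\delta>0$ let $h_\delta\in C(\overline\Omega)$ be harmonic with boundary values $(\delta+|x_0-\cdot|)^{-1}$. If $|x-x_0|<\delta$, then $H_0(x,y)\geq h_\delta(y)$ by the maximum principle. As $y\to x_0$, the right side tends to $1/\delta$.
\end{proof}

\begin{lem}\label{lem:local}
Let $x_0\in\Omega$. As $x,y\to x_0$,
\begin{equation}\label{eq:local}
H_a(x,y)=\frac{\phi_a(x)+\phi_a(y)}2-\frac{a(x_0)}2\,|x-y|+o(|x-y|)\,.
\end{equation}
If $M_r$ denotes the mean value over $\partial B_r(x_0)$, then, as $r\to0$,
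\begin{equation}\label{eq:mean}
M_rH_a(x_0,\cdot)=\phi_a(x_0)-\frac{a(x_0)}2\,r+o(r)\,,\qquad M_r\phi_a=\phi_a(x_0)+o(r)\,.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell:=|x-y|$, $e:=|x-\cdot|^{-1}-|y-\cdot|^{-1}$ and $e_b:=G_b^x-G_b^y$. We have $\int_{\R^3}e^2\,dz=4\pi\ell$, see Appendix \ref{sec:app}, and the complement of any fixed neighborhood of $x_0$ contributes $\mathcal O(\ell^2)$ to this integral. Also $\|e\|_{L^{6/5}(\Omega)}=\mathcal O(\ell)$, because $\nabla|z|^{-1}\in L^{6/5}_{\rm loc}(\R^3)$.

The harmonic functions $H_0(\cdot,z)$ are bounded near $x_0$ uniformly in $z$, hence so are their gradients. Thus $\|e_0-e\|_{L^\infty(\Omega)}=\mathcal O(\ell)$. By \eqref{eq:res1} it follows that $\|e_a-e_0\|_6=\|R_a(ae_0)\|_6=\mathcal O(\ell)$. So both $e_0$ and $e_a$ equal $e+\mathcal O(\ell)$ in $L^2(\Omega)$. Using \eqref{eq:res2}, the smoothness of $H_0$ and the continuity of $a$, we find
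\begin{align*}
\phi_a(x)+\phi_a(y)-2H_a(x,y)&=\frac1{4\pi}\int_\Omega a\,e_0\,e_a\,dz+\mathcal O(\ell^2)\\
&=\frac1{4\pi}\int_\Omega a\,e^2\,dz+\mathcal O(\ell^{3/2})=a(x_0)\,\ell+o(\ell)\,.
\end{align*}
This is \eqref{eq:local}.

Next, the continuous function $u(y):=H_a(x_0,y)+\frac12a(x_0)|y-x_0|$ has the distributional Laplacian
$$
\Delta u(y)=\frac{a(x_0)-a(y)}{|y-x_0|}+a(y)H_a(x_0,y)=o(|y-x_0|^{-1})\,.
$$
For every $\eta>0$ the two functions $\eta|\cdot-x_0|\pm u$ are therefore subharmonic near $x_0$, and so $|M_ru-u(x_0)|\leq\eta r$ for small $r$. This is the first relation in \eqref{eq:mean}. The second follows from the first by averaging \eqref{eq:local} with $x=x_0$ over $y\in\partial B_r(x_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:green}}

The idea is to send the pole of the Green's function to infinity and to test the inequality $S(a)\geq S$ with the product of the Green's function and an arbitrary bubble. The outcome is a monotonicity property along the Poisson semigroup.

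Both the hypothesis $S(a)=S$ and the bound \eqref{eq:green} are invariant under translations and dilations, so we may assume $y=0\in\Omega$ and $\diam\Omega=1$. Let $G:=G_a(\cdot,0)$ and define $\psi$ on $\R^3$ by
$$
\psi(z):=|x|\,G(x)=1-|x|\,H_a(x,0)\qquad\text{if}\ z=\frac x{|x|^2}\ \text{with}\ x\in\Omega\setminus\{0\}\,,
$$
and by $\psi(z):=0$ for all other $z$. Then $\psi$ is continuous, vanishes on the unit ball $B$, and tends to $1$ at infinity.

\emph{Step 1.} We show that every $U=U_{p,\lambda}$, with $p\in\R^3$ and $\lambda>0$, satisfies
\begin{equation}\label{eq:test}
\int_{\R^3}\psi^2\,\big(|\nabla U|^2-3U^6\big)\,dz\geq0\,.
\end{equation}
Let $v(x):=U(x/|x|^2)$. For $\delta>0$ the function $v_\delta:=(v-\delta)_+$ is Lipschitz and vanishes near the origin. Testing the equation for $G$ with $Gv_\delta^2$, and then using $S(a)=S$, we get
$$
\int_\Omega G^2|\nabla v_\delta|^2\,dx=\int_\Omega\big(|\nabla(Gv_\delta)|^2+a\,(Gv_\delta)^2\big)\,dx\geq S\,\|Gv_\delta\|_6^2\,.
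$$
We let $\delta\to0$ by monotone convergence and substitute $x=z/|z|^2$. Since $dx=|z|^{-6}dz$, $G(x)=|z|\psi(z)$ and $|\nabla v(x)|=|z|^2|\nabla U(z)|$, the result is
$$
\int_{\R^3}\psi^2|\nabla U|^2\,dz\geq S\,\|\psi U\|_6^2\,.
$$
By H\"older's inequality, $3\int_{\R^3}\psi^2U^6\,dz\leq3\|U\|_6^4\|\psi U\|_6^2=S\|\psi U\|_6^2$. This proves \eqref{eq:test}.

\emph{Step 2.} Let $P_t(z):=\pi^{-2}\,t\,(t^2+|z|^2)^{-2}$ be the Poisson kernel of the half-space $\R^3\times(0,\infty)$. From \eqref{eq:U} with $\lambda=1/t$ one computes
$$
|\nabla U_{0,1/t}|^2-3U_{0,1/t}^6=\frac{t\,(|z|^2-3t^2)}{(t^2+|z|^2)^3}=\pi^2\,t\,\partial_tP_t\,.
$$
Thus \eqref{eq:test} says that $t\mapsto(P_t*\psi^2)(p)$ is non-decreasing. Equivalently, for $h:=1-\psi^2$, the function $t\mapsto(P_t*h)(p)$ is non-increasing. Since $h$ is continuous and vanishes at infinity, this function tends to $h(p)$ as $t\to0$ and to $0$ as $t\to\infty$. Hence
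\begin{equation}\label{eq:super}
h\geq P_t*h\geq0\qquad\text{for all}\ t>0\,.
\end{equation}

\emph{Step 3.} We deduce from \eqref{eq:super} and from $h=1$ on $B$ that, with a universal $c_0>0$,
\begin{equation}\label{eq:hlower}
h(z)\geq2c_0\,|z|^{-2}\qquad\text{for}\ |z|\geq1\,.
\end{equation}
This is the usual telescoping argument of potential theory. Let $k(z):=(1+|z|^2)^{-1}$. Its bounded harmonic extension is $P_t*k=((1+t)^2+|z|^2)^{-1}$, so $P_1*k\leq\min\{k,\frac14\}$. The function $m:=\min\{h,k\}\geq0$ therefore satisfies $P_1*m\leq\min\{m,\frac14\}$. On $B$ we have $m=k\geq\frac12$. Thus $m-P_1*m\geq\frac14\mathbf 1_B$ on $\R^3$, and by the semigroup property
$$
h\geq m\geq\sum_{n=1}^\infty P_n*(m-P_1*m)\geq\frac14\sum_{n=1}^\infty P_n*\mathbf 1_B\,.
$$
For $|z|\geq1$ there are at least $|z|$ integers $n$ with $|z|\leq n\leq3|z|$. For each of them, $P_n(z-w)\geq(13\pi)^{-2}|z|^{-3}$ for all $w\in B$. This gives \eqref{eq:hlower}.

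\emph{Step 4.} For $x\in\Omega\setminus\{0\}$ and $z=x/|x|^2$ we obtain
$$
|x|\,H_a(x,0)=1-\psi(z)\geq\tfrac12\big(1-\psi(z)^2\big)\geq c_0\,|x|^2\,.
$$
This proves \eqref{eq:green} off the diagonal, and by continuity on the diagonal as well. The bound on $a(x_0)$ for $x_0\in\mathcal N_a$ follows by inserting \eqref{eq:green} into the first relation in \eqref{eq:mean}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf The dual problem}

\subsection{A formula for $S(b)-S$}

Let $\rho_\lambda:=\frac3{4\pi}U_{0,\lambda}^5$. Then $|\cdot|^{-1}*\rho_\lambda=U_{0,\lambda}$ and $4\pi\|\rho_\lambda\|_{6/5}^2=\frac{3\pi}{16}S$. We set
$$
\mathcal F:=\{f\in L^{6/5}(\R^3):\ f\geq0\,,\ \|f\|_{6/5}\leq\|\rho_1\|_{6/5}\}\,,
$$
and we denote by $\mathcal F_\Omega$ the set of those $f\in\mathcal F$ that vanish outside $\Omega$.

If $S(b)>0$ and $f\in\mathcal F_\Omega$, the Cauchy--Schwarz inequality for the quadratic form of $-\Delta+b$ gives
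$$
G_b[f]=4\pi\int_\Omega fR_bf\,dx=4\pi\sup_{0\not\equiv u\in H^1_0(\Omega)}\frac{(\int_\Omega fu\,dx)^2}{\int_\Omega(|\nabla u|^2+bu^2)\,dx}\,,
$$
and here one may restrict to $u\geq0$. Maximizing over $f$ and exchanging the two suprema, we find $\sup_{f\in\mathcal F_\Omega}G_b[f]=\frac{3\pi}{16}\,S/S(b)$. The same argument on $\R^3$ with $b=0$ gives the Hardy--Littlewood--Sobolev inequality
$$
\mathcal D(f):=\frac{3\pi}{16}-\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy\geq0\qquad\text{for all}\ f\in\mathcal F\,,
$$
with equality for $f=\rho_\lambda$. Since $\frac{3\pi}{16}-G_b[f]=\mathcal D(f)+H_b[f]$, we arrive at
\begin{equation}\label{eq:dual}
\frac{3\pi}{16}\,\frac{S(b)-S}{S(b)}=\inf_{f\in\mathcal F_\Omega}\big(\mathcal D(f)+H_b[f]\big)\,.
\end{equation}
By \eqref{eq:lip} this applies to $b=a+\eps V$ for small $\eps>0$. The quantity to be studied is then
\begin{equation}\label{eq:E}
E(\eps):=\frac{3\pi}{16}\,\frac{S(a+\eps V)-S}{\eps^2\,S(a+\eps V)}=\eps^{-2}\inf_{f\in\mathcal F_\Omega}\big(\mathcal D(f)+H_{a+\eps V}[f]\big)\,.
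\end{equation}

\subsection{Rescaling}

For a center $x\in\R^3$, the substitution $g(z)=\eps^{5/2}f(x+\eps z)$ preserves $\mathcal F$ and $\mathcal D$. For $f\in\mathcal F_\Omega$ it gives
\begin{equation}\label{eq:scale}
\eps^{-2}H_{a+\eps V}[f]=K_{\eps,x}[g]\,,\qquad K_{\eps,x}(z,w):=\eps^{-1}H_{a+\eps V}(x+\eps z,x+\eps w)\,.
\end{equation}
Suppose that $x_\eps\to x_0\in\mathcal N_a$ as $\eps\to0$, and recall that $a(x_0)<0$. Lemma \ref{lem:pert} and \eqref{eq:local} show that, for fixed $z,w\in\R^3$,
\begin{equation}\label{eq:limit}
K_{\eps,x_\eps}(z,w)-\frac{\phi_a(x_\eps+\eps z)+\phi_a(x_\eps+\eps w)}{2\eps}\ \longrightarrow\ L_{x_0}(z,w)\,,
\end{equation}
where
$$
L_{x_0}(z,w):=\frac{Q_V(x_0)}{4\pi}+\frac{|a(x_0)|}2\,|z-w|\,.
$$
By \eqref{eq:moments} in the appendix,
\begin{equation}\label{eq:L}
L_{x_0}[\rho_\lambda]=\frac{Q_V(x_0)}{4\pi\lambda}+\frac{\pi\,|a(x_0)|}{2\lambda^2}\,.
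\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Upper bound on $S(a+\eps V)$}

The dual problem has no boundary condition, so a truncation of $\rho_\lambda$ serves as a trial function.

\begin{prop}\label{prop:upper}
For all $x_0\in\mathcal N_a$ and $\lambda>0$,
$$
\limsup_{\eps\to0+}E(\eps)\leq L_{x_0}[\rho_\lambda]\,.
$$
\end{prop}

\begin{proof}
Fix a small $r>0$ with $\overline{B_r(x_0)}\subset\Omega$ and let $g_\eps:=\rho_\lambda\mathbf 1_{\{|z|<r/\eps\}}$. By \eqref{eq:E} and \eqref{eq:scale},
$$
E(\eps)\leq\eps^{-2}\mathcal D(g_\eps)+K_{\eps,x_0}[g_\eps]\,.
$$
The first term tends to zero, because $\mathcal D(\rho_\lambda)=0$ implies
$$
\mathcal D(g_\eps)\leq2\int_{|z|>r/\eps}\rho_\lambda\,U_{0,\lambda}\,dz=\mathcal O(\eps^3)\,.
$$
Let $\widetilde K_\eps$ be the left side of \eqref{eq:limit} with $x_\eps=x_0$. Since $g_\eps$ is radial,
$$
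K_{\eps,x_0}[g_\eps]=\widetilde K_\eps[g_\eps]+\|g_\eps\|_1\int_{|z|<r/\eps}\frac{M_{\eps|z|}\phi_a}{\eps}\,\rho_\lambda(z)\,dz\,.
$$
If $r$ is small enough, Lemmas \ref{lem:pert} and \ref{lem:local} give, for $|z|,|w|<r/\eps$,
$$
|\widetilde K_\eps(z,w)|\leq C(1+|z-w|)\,,\qquad \eps^{-1}|M_{\eps|z|}\phi_a|\leq C|z|\,.
$$
Pointwise, $\widetilde K_\eps\to L_{x_0}$ by \eqref{eq:limit} and $\eps^{-1}M_{\eps|z|}\phi_a\to0$ by \eqref{eq:mean}. As $(1+|z|)\rho_\lambda$ is integrable, dominated convergence yields $K_{\eps,x_0}[g_\eps]\to L_{x_0}[\rho_\lambda]$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf Lower bound on $S(a+\eps V)$}

\subsection{Statement of the bound}

Proposition \ref{prop:upper} has the following counterpart.

\begin{prop}\label{prop:lower}
If $E_*:=\liminf_{\eps\to0+}E(\eps)<0$, then there are $x_0\in\mathcal N_a$ and $\lambda>0$ with $E_*\geq L_{x_0}[\rho_\lambda]$.
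\end{prop}

\subsection{Compactness}

We use the theorem of Lions \cite[Thm.~I.1 and Cor.~I.1]{Lions} in the following form. \emph{Let $0\leq u_n\in\dot H^1(\R^3)$ satisfy $\|\nabla u_n\|_2\to\|\nabla U_{0,1}\|_2$ and $\|u_n\|_6\to\|U_{0,1}\|_6$. Then there are $z_n\in\R^3$ and $\lambda_n>0$ such that, along a subsequence, $\lambda_n^{-1/2}u_n(z_n+\cdot/\lambda_n)\to U_{0,1}$ in $\dot H^1(\R^3)$.} Its dual version is well known, and we include the short deduction.

\begin{lem}\label{lem:lions}
If $g_n\in\mathcal F$ and $\mathcal D(g_n)\to0$, then there are $z_n\in\R^3$ and $\lambda_n>0$ such that $\|g_n(z_n+\cdot)-\rho_{\lambda_n}\|_{6/5}\to0$ along a subsequence.
\end{lem}

\begin{proof}
Write $U=U_{0,1}$. The functions $u_n:=|\cdot|^{-1}*g_n\geq0$ satisfy
$$
\frac1{4\pi}\|\nabla u_n\|_2^2=\int_{\R^3}g_nu_n\,dz\ \longrightarrow\ \frac{3\pi}{16}=\frac1{4\pi}\|\nabla U\|_2^2=\|\rho_1\|_{6/5}\|U\|_6\,.
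$$
By the inequalities of H\"older and Sobolev, $\|u_n\|_6\to\|U\|_6$. After passing to a subsequence and applying translations and dilations, we may thus assume $u_n\to U$ in $L^6$. Then $\int\frac12(g_n+\rho_1)U\,dz\to\|\rho_1\|_{6/5}\|U\|_6$, so $\|\frac12(g_n+\rho_1)\|_{6/5}\to\|\rho_1\|_{6/5}$. Uniform convexity gives $g_n\to\rho_1$ in $L^{6/5}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

We work along a sequence $\eps\to0$ with $E(\eps)\to E_*$, and we pass to subsequences without changing the notation.

\emph{Step 1. A minorant.} By Theorem \ref{thm:green} and Lemma \ref{lem:pert}, wherever the left side is defined,
\begin{equation}\label{eq:minorant}
K_{\eps,x}(z,w)\geq-\kappa(z-w)\,,\qquad\kappa(z):=(C-c|z|)_+\,,
\end{equation}
with constants independent of $x$ and $\eps$. We write $\kappa[g]$ for the form with kernel $\kappa(z-w)$. By Young's inequality, $|\kappa[g]|\leq\|\kappa\|_3\|g\|_{6/5}^2$, so this form is bounded and uniformly continuous on $\mathcal F$.

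Choose $f_\eps\in\mathcal F_\Omega$ that realizes the infimum in \eqref{eq:E} up to $\eps^3$. Let $g_\eps(z):=\eps^{5/2}f_\eps(x_\eps+\eps z)$, with centers $x_\eps$ to be fixed in Step 2. For any choice of centers,
\begin{equation}\label{eq:almost}
\eps^{-2}\mathcal D(g_\eps)-\kappa[g_\eps]\leq\eps^{-2}\mathcal D(g_\eps)+K_{\eps,x_\eps}[g_\eps]\leq E(\eps)+\eps\,.
\end{equation}
Since $\mathcal D\geq0$, it follows that $E_*$ is finite, that $\mathcal D(g_\eps)\to0$, and that $\liminf\kappa[g_\eps]\geq|E_*|>0$.

\emph{Step 2. Convergence.} By Lemma \ref{lem:lions} we can choose the centers so that $\|g_\eps-\rho_{\lambda_\eps}\|_{6/5}\to0$ for some $\lambda_\eps>0$. Then $\liminf\kappa[\rho_{\lambda_\eps}]>0$. On the other hand, for every $\mu>0$,
$$
\kappa[\rho_\mu]\leq\min\big\{\|\kappa\|_\infty\|\rho_\mu\|_1^2\,,\ \|\kappa\|_1\|\rho_\mu\|_2^2\big\}\leq C\min\{\mu^{-1},\mu^2\}\,.
$$
So $\lambda_\eps$ stays in a compact subset of $(0,\infty)$. We may therefore assume that, for some $\lambda>0$,
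$$
g_\eps\to\rho_\lambda\qquad\text{in}\ L^{6/5}(\R^3)\ \text{and almost everywhere}\,.
$$
Since $\rho_\lambda>0$ and $f_\eps$ vanishes outside $\Omega$, for almost every $z$ the point $x_\eps+\eps z$ eventually lies in $\Omega$. In particular we may assume $x_\eps\to x_0\in\overline\Omega$.

\emph{Step 3. Fatou's lemma.} By the previous step, $K_*:=\liminf K_{\eps,x_\eps}$ is defined almost everywhere. The kernels $K_{\eps,x_\eps}(z,w)+\kappa(z-w)$ are non-negative by \eqref{eq:minorant}, and $\kappa[g_\eps]\to\kappa[\rho_\lambda]$. Hence \eqref{eq:almost} and Fatou's lemma give
$$
E_*\geq\liminf K_{\eps,x_\eps}[g_\eps]\geq K_*[\rho_\lambda]\,.
$$
Suppose that $x_0\notin\mathcal N_a$. Then either $x_0\in\partial\Omega$ or $\phi_a(x_0)>0$. By Lemma \ref{lem:bdry} in the first case and by continuity in the second, $H_a$ is bounded below by a positive constant near $(x_0,x_0)$. Lemma \ref{lem:pert} then gives $K_*=+\infty$ almost everywhere, which contradicts $E_*<0$.

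Thus $x_0\in\mathcal N_a$. Now \eqref{eq:limit} and $\phi_a\geq0$ yield $K_*\geq L_{x_0}$, and the proposition follows. \qed

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Q_V(x_0)\geq0$, the expression \eqref{eq:L} is positive. If $Q_V(x_0)<0$, it is minimal at $\lambda=4\pi^2|a(x_0)|/|Q_V(x_0)|$. Therefore
$$
E_0:=\inf_{x_0\in\mathcal N_a,\ \lambda>0}L_{x_0}[\rho_\lambda]=-\frac1{32\pi^3}\sup_{x\in\mathcal N_a(V)}\frac{Q_V(x)^2}{|a(x)|}<0\,.
$$
This number is finite by Theorem \ref{thm:green}, since $Q_V$ is bounded. Proposition \ref{prop:upper} gives $\limsup E(\eps)\leq E_0$. So Proposition \ref{prop:lower} applies, and it gives $\liminf E(\eps)\geq E_0$. By \eqref{eq:E} and \eqref{eq:lip},
$$
\lim_{\eps\to0+}\frac{S(a+\eps V)-S}{\eps^2}=\frac{16\,S}{3\pi}\,E_0=-\frac S{6\pi^4}\sup_{x\in\mathcal N_a(V)}\frac{Q_V(x)^2}{|a(x)|}\,.
$$
This is \eqref{eq:main}, because $(S/3)^{3/2}=\pi^2/4$ implies $S/(6\pi^4)=(3/S)^{1/2}/(8\pi^2)$.

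Finally, as in \cite{FKK}, we note that $\eps\mapsto S(a+\eps V)$ is concave, being an infimum of affine functions. It equals $S$ at $\eps=0$ and lies below $S$ for small $\eps>0$, so it lies below $S$ for every $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We have $E(\eps)\leq0$, since $S(b)\leq S$ for all $b$. If $\mathcal N_a(V)=\emptyset$, then \eqref{eq:L} is always positive, so Proposition \ref{prop:lower} excludes $E_*<0$. Hence $E(\eps)\to0$, which is the first assertion.

Now let $Q_V>0$ on $\mathcal N_a$. By \eqref{eq:dual} it suffices to show that $H_{a+\eps V}\geq0$ for small $\eps>0$. If this fails, Lemma \ref{lem:pert} provides a sequence $\eps\to0$ and points $x_\eps,y_\eps\in\Omega$ with
$$
c\,|x_\eps-y_\eps|\leq H_a(x_\eps,y_\eps)\leq-\frac\eps{4\pi}\,q(x_\eps,y_\eps)+\mathcal O(\eps^2)\,.
$$
Along a subsequence, $x_\eps$ and $y_\eps$ have a common limit $x_0$. Since $H_a(x_\eps,y_\eps)\to0$, Lemma \ref{lem:bdry} shows that $x_0\in\Omega$, and hence $x_0\in\mathcal N_a$. Dividing by $\eps$ we obtain $Q_V(x_0)\leq0$, a contradiction.
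\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Some computations}\label{sec:app}

For $x,y\in\R^3$ and $\ell=|x-y|$, Plancherel's theorem gives
\begin{align*}
\int_{\R^3}\Big(\frac1{|x-z|}-\frac1{|y-z|}\Big)^2dz&=\frac4\pi\int_{\R^3}\frac{1-\cos(\xi\cdot(x-y))}{|\xi|^4}\,d\xi\\
&=16\,\ell\int_0^\infty\frac{s-\sin s}{s^3}\,ds=4\pi\ell\,.
\end{align*}

We also used the identities
\begin{equation}\label{eq:moments}
\int_{\R^3}\rho_\lambda\,dz=\lambda^{-1/2}\,,\qquad\iint|z-w|\,\rho_\lambda(z)\rho_\lambda(w)\,dz\,dw=\pi\lambda^{-2}\,.
\end{equation}
By scaling we may take $\lambda=1$. The first integral is then $3\int_0^\infty r^2(1+r^2)^{-5/2}dr=1$. For the second, consider the radial function $W:=|\cdot|*\rho_1$. It satisfies $W(0)=3\int_0^\infty r^3(1+r^2)^{-5/2}dr=2$ and $\Delta W=2U_{0,1}$, that is, $(rW)''=2r(1+r^2)^{-1/2}$. Hence $(rW)'=2(1+r^2)^{1/2}$, and an integration by parts gives
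$$
\int_{\R^3}W\rho_1\,dz=\int_0^\infty rW\,\frac{3r\,dr}{(1+r^2)^{5/2}}=\int_0^\infty\frac{(rW)'\,dr}{(1+r^2)^{3/2}}=\int_0^\infty\frac{2\,dr}{1+r^2}=\pi\,.
$$

\end{document}
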